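\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathbf{V}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\Rlim}{\mathop{\mathrm{Rlim}}}

\newtheorem{theorem}{Theorem}[section]
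\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Algebraization of limits and lax Tannaka duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study when a compatible family of points of an algebraic space, with values in a diagram of rings, comes from one point with values in the limit. Bhatt \cite{Bha} proved that this happens for adic completions and for products, provided the space is quasi-compact and quasi-separated (qcqs). We remove the nilpotence hypothesis from the first result, and we derive both results from a criterion that applies to every diagram. The main tool is an extension of his Tannaka duality theorem to lax monoidal functors. This tool also yields a form of Jouanolou's trick for all qcqs algebraic spaces.

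\subsection{Algebraization of towers}

Our first result concerns sequential limits.

\begin{theorem}\label{thm:tower}
Let $A_0 \leftarrow A_1 \leftarrow \cdots$ be a tower of rings with surjective transition maps, and let $X$ be a qcqs algebraic space. Then the natural map
\[ X(\lim A_n) \to \lim X(A_n) \]
is bijective. More generally, this holds if the $A_n$ are complete metrizable topological rings and the transition maps are continuous with dense image.
\end{theorem}

Geometrically, the first assertion says that a map to $X$ from an increasing sequence of affine schemes, each closed in the next, factors uniquely through the spectrum of the ring of functions on their union. An example is $\A^\infty = \bigcup \A^n$. The second assertion covers Fr\'echet algebras, such as the ring of analytic functions on an open $p$-adic disc.

The case of nilpotent kernels is \cite[Theorem 1.1 and Remark 4.3]{Bha}, and the case $A_n = B_0 \times \dots \times B_n$ is part of \cite[Theorem 1.3]{Bha}. Later work kept the rings adic and enlarged the class of targets. Bhatt and Halpern-Leistner \cite[Theorem 8.1]{BHL} treat noetherian stacks with quasi-affine diagonal, and Hall and Rydh \cite[Corollary 1.5]{HR} treat noetherian stacks with affine stabilizers when the ring is a noetherian G-ring. Theorem \ref{thm:tower} goes in the other direction. It is false for $B\G_m$, but for quotient stacks we determine exactly which systems algebraize (Corollary \ref{cor:stacks}).

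One would like to allow all cofiltered systems of quotients of a ring. This is impossible, even for $X = \P^1$ (Example \ref{ex:uncountable}). Countability can, however, be exchanged for nilpotence.

\begin{theorem}\label{thm:nil}
Let $\{J\}$ be a cofiltered family of ideals of a ring $A$, of any cardinality, with $A \simeq \lim A/J$. Assume that $J/J'$ consists of nilpotent elements whenever $J' \subset J$ belong to the family. Then $X(A) \simeq \lim X(A/J)$ for every qcqs algebraic space $X$.
\end{theorem}

\subsection{Algebraization of arbitrary limits}

Behind Theorem \ref{thm:tower} lies a vanishing criterion. A complex is called \emph{connective} if it has no cohomology in positive degrees.

\begin{theorem}\label{thm:criterion}
Let $\{A_i\}$ be a small diagram of rings with limit $A$, let $X$ be a qcqs algebraic space, and let $\{x_i\} \in \lim X(A_i)$. The following are equivalent:
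\begin{enumerate}
\item $\Rlim x_i^* K$ is connective for every connective perfect complex $K$ on $X$.
\item The higher derived limits of $\{A_i\}$ vanish, and $\{x_i\}$ comes from a point of $X(A)$.
\end{enumerate}
When these conditions hold, the point is unique.
\end{theorem}

For products, (1) holds because products of abelian groups are exact. This gives a proof of \cite[Theorem 1.3]{Bha} that needs no bounds on the size of perfect complexes. A related universal property, for stacks with a good moduli space, is due to Alper \cite[Theorem 6.6]{Alp}.

\subsection{Soft affine covers}

The next theorem gives a geometric explanation for the surjective case of Theorem \ref{thm:tower}.

\begin{theorem}\label{thm:soft}
For every qcqs algebraic space $X$ there is a smooth morphism $U \to X$, with $U$ an affine scheme, such that
\[ U(A') \to U(A) \times_{X(A)} X(A') \]
is surjective for every surjection of rings $A' \to A$.
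\end{theorem}

Taking $A = 0$, we see that every map from an affine scheme to $X$ lifts to $U$. A point of $\lim X(A_n)$ along a surjective tower lifts to $U$ one term at a time, and on $U$ it algebraizes trivially. The theorem also implies that $U \to X$ is an $\A^1$-weak equivalence (Corollary \ref{cor:A1}).

If $X$ is a scheme with an ample family of line bundles, one may take for $U$ the vector bundle torsor of Jouanolou and Thomason \cite{Jou, Wei}. The existence of such a torsor forces $X$ to have affine diagonal and the resolution property; see \cite{dJ} for this and the converse. Theorem \ref{thm:soft} gives up the linear structure and assumes neither condition. Affine replacements of another kind for separated schemes appear in \cite{GK}, and presentations of stacks that are surjective on points over certain fields and henselian rings appear in \cite{AA}. Our construction gives no bound on the relative dimension of $U$.

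\subsection{Lax Tannaka duality}

By \cite[Theorem 1.5]{Bha}, points of $X$ correspond to exact symmetric monoidal functors on $D_\perf(X)$. A limit of such functors is in general only lax monoidal. We show that connectivity is the only obstruction to its being monoidal.

\begin{theorem}\label{thm:lax}
Let $X$ be a qcqs algebraic space and $A$ a ring. Let $G : D_\perf(X) \to D(A)$ be an exact lax symmetric monoidal functor whose unit $A \to G(\calO_X)$ is an equivalence. Then $G \simeq x^*$ for some $x \in X(A)$ if and only if $G$ preserves connective objects. The point $x$ is then unique.
\end{theorem}

The functor $\Gamma(\P^1_A,-)$ shows that connectivity is not automatic. The extensions of Tannaka duality to stacks in \cite{BHL, HR, Ste} all start from a strongly monoidal functor. This is necessary for stacks, as the functor $\Gamma(B\G_m,-)$ shows.

\subsection*{Sketch of proofs}

The proof of Theorem \ref{thm:lax} is modelled on Serre's affineness criterion. We write $G = \Gamma(X, \calA \otimes -)$ for a commutative algebra $\calA \in D(X)$ and prove that $\calA$ generates its category of modules. The key step is that, after tensoring with $\calA$, every constructible closed subset of $X$ is cut out by finitely many elements of $A$. This can be tested over a field, where it holds because a rational point of a qcqs space is closed. Theorem \ref{thm:criterion} is the case $\calA = \lim x_{i*} A_i$, and Theorem \ref{thm:tower} then follows from the Mittag-Leffler theorem.

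For Theorem \ref{thm:soft}, we kill the higher cohomology of connective perfect complexes by a sequence of torsors, as in the small object argument. By Theorem \ref{thm:lax}, some finite stage $T \to X$ factors through an affine scheme $W_0$. Locally for the Nisnevich topology of $W_0$, the higher stack $T$ has a cover of the required kind, and we glue these covers. The glueing uses a rescaling trick of the type found in Quillen's patching theorem \cite{Qui}, and a reduction to principal Nisnevich squares as in \cite[\S 2.3]{AHW}.

\subsection*{An outline of the paper}

Section \ref{sec:lax} proves Theorem \ref{thm:lax}, and \S\ref{sec:limits} deduces Theorems \ref{thm:criterion} and \ref{thm:tower}. Theorem \ref{thm:soft} occupies \S\ref{sec:soft}. In \S\ref{sec:examples} we prove Theorem \ref{thm:nil} and the two corollaries mentioned above, and we show by examples that the hypotheses are needed.

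\subsection*{Notation}

Rings are commutative. We write $D(X)$ for the $\infty$-category of quasi-coherent complexes on $X$, and $D(X,\calA)$ for the modules over $\calA \in \CAlg(D(X))$. Operations on complexes, including all tensor products in \S\ref{sec:lax}, are derived. Fibre products of algebraic spaces are classical. For $x \in X(C)$, we write $K_C$ for $x^*K$ and $x_*C$ for the pushforward of the structure sheaf. We use the following facts about a qcqs algebraic space $X$.
\begin{enumerate}[(A)]
\item For each ring $C$, pullback is an equivalence from the set $X(C)$ to the $\infty$-category of exact symmetric monoidal functors $D_\perf(X) \to D_\perf(C)$ \cite[Theorem 1.5]{Bha}. In particular, two points are equal once there is a symmetric monoidal transformation between their pullback functors.
\item $D(X)$ is generated by a single compact object. Its compact, dualizable and perfect objects coincide, so $\Gamma(X,-)$ preserves colimits \cite[Tag 09IU]{Stacks}. Every connective object is a filtered colimit of connective perfect complexes \cite[Lemma 2.7]{Bha}.
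\item There are quasi-compact opens $\emptyset = X_0 \subset \dots \subset X_m = X$ and \'etale maps $E_i \to X_i$, with $E_i$ affine, that are isomorphisms over $X_i \setminus X_{i-1}$ \cite[Theorem 1.3.8]{DAGXII}.
\end{enumerate}

\section{Tannaka duality for lax functors}\label{sec:lax}

We prove Theorem \ref{thm:lax} in the following form, which is the one used later.

\begin{theorem}\label{thm:algebra}
Let $X$ be a qcqs algebraic space, let $\calA \in \CAlg(D(X))$, and set $G(K) := \Gamma(X, \calA \otimes K)$. Assume that $A := G(\calO_X)$ is discrete and that $G$ sends connective perfect complexes to connective complexes. Then:
\begin{enumerate}
\item $\Gamma(X,-) : D(X,\calA) \to D(A)$ is a symmetric monoidal equivalence.
\item There is a unique $x \in X(A)$ with $G \simeq x^*$ as lax symmetric monoidal functors on $D_\perf(X)$.
\item If $s \in X(C)$ and $\calA \to s_*C$ is a map of algebras, then $s$ is the image of $x$ under the induced ring map $A \to C$.
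\end{enumerate}
\end{theorem}

Fix $\calA$ as in the theorem. By (B), $G$ preserves colimits and sends every connective object of $D(X)$ to a connective complex. We begin by cutting out closed subsets with elements of $A$.

\begin{lemma}\label{lem:cut}
Let $Y \subset X$ be a quasi-compact open subspace, and let $I \subset \calO_X$ be a finitely generated ideal defining a closed complement $Z$. Let $\fa$ be the image of $H^0 G(I) \to A$. Then:
\begin{enumerate}
\item $\calA[1/a] \otimes \calO_Z = 0$ for every $a \in \fa$.
\item There are $a_1, \dots, a_r \in \fa$ such that $\calA \otimes_A A/(a_1,\dots,a_r)$ vanishes on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $a \in \fa$ maps to zero in $H^0(X, \calA \otimes \calO_Z)$. It is therefore both zero and invertible in the algebra $\calA[1/a] \otimes \calO_Z$, which proves (1).

For (2), choose an \'etale surjection $\Spec(B) \to Y$ and put $\calC := \Gamma(\Spec(B),\calA) \otimes_A A/\fa$. It suffices to show that $\calC = 0$. Indeed, $\calC$ is the filtered colimit of the analogous algebras for the finitely generated subideals of $\fa$, so the equation $1 = 0$ then holds at a finite stage.

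Suppose that $\calC \neq 0$. The $E_\infty$-ring $B \otimes_\Z A/\fa$ is connective and bounded. By Lemma \ref{lem:field} below, there are a field $\kappa$ and maps $B \to \kappa$ and $A/\fa \to \kappa$ such that
\[ \Gamma(\Spec(B),\calA) \otimes_{B \otimes_\Z A} \kappa \neq 0. \]
Let $y \in Y(\kappa) \subset X(\kappa)$ be the resulting point, and set $\Lambda := \calO_X \otimes_\Z A$. Both $\calA$ and $y_*\kappa$ are $\Lambda$-algebras. The algebra $\calB := \calA \otimes_\Lambda y_*\kappa$ is nonzero, since its sections over $\Spec(B)$ map to the nonzero algebra just displayed. Hence $H^0(X,\calB) \neq 0$.

We claim that $y_*\kappa$ is concentrated in degree $0$ and that the composite
\begin{equation}\label{eq:surj}
I \otimes_\Z \kappa \to \calO_X \otimes_\Z \kappa \to y_*\kappa
\end{equation}
is surjective on $\mathcal{H}^0$. Let $\Spec(B') \to X$ be \'etale. Then $\Spec(\kappa) \times_X \Spec(B')$ is quasi-compact and \'etale over $\kappa$, so it equals $\Spec(L)$ with $L$ finite over $\kappa$. The map $\Spec(L) \to \Spec(\kappa) \times \Spec(B')$ is a base change of the diagonal of $X$. It is thus a finite monomorphism, that is, a closed immersion. Moreover, $I$ generates the unit ideal of $L$, because $y$ lies in $Y$. The claim follows.

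Now consider $G'(M) := \Gamma(X, \calA \otimes_\Lambda M)$ for $M \in D(X,\Lambda)$. The bar construction writes $G'(M)$ as a colimit of the complexes $G(\Lambda^{\otimes n} \otimes M)$, so $G'$ preserves connectivity. The composite \eqref{eq:surj} has connective fibre. Applying $G'$ to it, we find that the composite
\[ H^0(G(I) \otimes_A \kappa) \to \kappa \to H^0(X,\calB) \]
is surjective. But $G(I)$ is connective and $\fa$ maps to zero in $\kappa$, so the first arrow is zero. This contradicts $H^0(X,\calB) \neq 0$.
\end{proof}

It remains to supply the field used in this proof.

\begin{lemma}\label{lem:field}
Let $R$ be a connective $E_\infty$-ring with finitely many nonzero cohomology groups, and let $\calC$ be a nonzero commutative $R$-algebra. Then $\calC \otimes_R \kappa \neq 0$ for some residue field $\kappa$ of $H^0(R)$.
\end{lemma}

\begin{proof}
Since $R$ is a finite extension of shifts of $H^0(R)$-modules, we have $\calC \otimes_R H^0(R) \neq 0$. So we may assume that $R$ is discrete. A filtered colimit of nonzero algebras is nonzero, so by Zorn's lemma there is an ideal $J$ that is maximal among those with $\calC \otimes_R R/J \neq 0$. Replace $R$ by $R/J$ and $\calC$ by $\calC \otimes_R R/J$. For $0 \neq a \in R$, we then have $\calC \otimes_R R/(a) = 0$. The cohomology groups of the Koszul complex $\Kos(a)$ are $R/(a)$-modules, so $\calC \otimes_R \Kos(a) = 0$, and $a$ is invertible in $H^0(\calC)$. Hence $R$ is a domain and $\calC \otimes_R \mathrm{Frac}(R) = \calC \neq 0$.
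\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
The left adjoint $\calA \otimes_A -$ of $\Gamma(X,-)$ is symmetric monoidal. The unit of the adjunction is an equivalence on $A$, hence on all of $D(A)$, since both functors preserve colimits. For (1), it therefore suffices to show that an $\calA$-module $N$ with $\Gamma(X,N) = 0$ is zero.

We first show that $M := \Gamma(Y,N)$ vanishes for every quasi-compact open $Y \subset X$. Choose $I$, $Z$ and $a_1,\dots,a_r$ as in Lemma \ref{lem:cut}. Part (2) of the lemma gives $M \otimes_A A/(a_1,\dots,a_r) = 0$. As in the proof of Lemma \ref{lem:field}, this implies
\[ M \otimes_A \Kos(a_1,\dots,a_r) = 0. \]
Part (1) gives $N[1/a_j] \otimes \calO_Z = 0$. The same Koszul argument, applied \'etale locally to generators of $I$, shows that the local cohomology of $N[1/a_j]$ along $Z$ is zero. Thus
\[ M[1/a_j] \simeq \Gamma(X,N)[1/a_j] = 0. \]
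Now $a_r$ acts invertibly on $M \otimes_A \Kos(a_1,\dots,a_{r-1})$, and the localization of this complex at $a_r$ is zero. So the complex is zero. Repeating this $r$ times gives $M = 0$.

Take $X_i$ and $E_i$ as in (C), and assume by induction that $N|_{X_{i-1}} = 0$. The Mayer--Vietoris sequence gives $\Gamma(E_i,N) \simeq \Gamma(X_i,N) = 0$. Since $E_i$ is affine, $N|_{E_i} = 0$, and so $N|_{X_i} = 0$. This proves (1).

By (1), the lax monoidal functor $G$ is symmetric monoidal. It then preserves dualizable objects, and (2) follows from (A). In the situation of (3), the map $\calA \to s_*C$ induces a symmetric monoidal transformation
\[ G(K) \otimes_A C \to \Gamma(X, s_*C \otimes K) \simeq s^*K \]
of functors on $D_\perf(X)$. So (3) also follows from (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lax}]
Pullback functors preserve connective objects. For the converse, recall that $D(X)$ is the ind-completion of $D_\perf(X)$ and that perfect complexes are dualizable. Hence $\calA \mapsto \Gamma(X, \calA \otimes -)$ identifies $D(X)$ with the $\infty$-category of exact functors from $D_\perf(X)$ to spectra. The tensor product corresponds to Day convolution, so commutative algebras correspond to lax symmetric monoidal functors \cite{Gla, Nik}. Thus $G$ comes from an algebra $\calA$ with $\Gamma(X,\calA) \simeq A$, and Theorem \ref{thm:algebra} applies.
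\end{proof}

\section{Algebraization of limits}\label{sec:limits}

We now apply Theorem \ref{thm:algebra} to diagrams of rings.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (2), and let $x \in X(A)$ induce the $x_i$. For perfect $K$ we have $\Rlim x_i^*K \simeq x^*K \otimes_A \Rlim A_i \simeq x^*K$, which gives (1).

Assume (1), and set $\calA := \lim x_{i*}A_i \in \CAlg(D(X))$. Tensoring with a dualizable object preserves limits, so
\[ \Gamma(X, \calA \otimes K) \simeq \Rlim x_i^*K \qquad \text{for } K \in D_\perf(X). \]
For $K = \calO_X$ this complex is connective by (1), and it has no negative cohomology. It therefore equals $A$, and the higher derived limits vanish. Theorem \ref{thm:algebra} produces $x \in X(A)$. By part (3) of that theorem, applied to the projections $\calA \to x_{i*}A_i$, the point $x$ induces each $x_i$.

If $x' \in X(A)$ also induces the $x_i$, there is an algebra map $x'_*A \to \calA$ that is the identity on global sections. It gives a symmetric monoidal transformation $x'^* \to x^*$, so $x' = x$ by (A).
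\end{proof}

A \emph{Milnor square} is a fibre product of rings $A_1 \times_{A_0} A_2$ in which $A_1 \to A_0$ is surjective. We record two known cases of the criterion (see \cite[Theorem 1.3]{Bha} and \cite{TT}).

\begin{corollary}\label{cor:milnor}
A qcqs algebraic space carries products of rings to products, and Milnor squares to pullback squares.
\end{corollary}

\begin{proof}
A product of connective complexes is connective. For a Milnor square, the derived limit is the fibre of $K_{A_1} \oplus K_{A_2} \to K_{A_0}$. If $K$ is connective, this map is surjective on $H^0$, so its fibre is connective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
A surjective tower with the discrete topology is a special case of the second assertion, so we prove the latter. Fix $\{x_n\} \in \lim X(A_n)$ and a connective perfect complex $K$. The modules $M_n := H^0(x_n^*K)$ are finitely generated, and the image of $M_{n+1}$ generates $M_n$. The only possible cohomology of $\Rlim x_n^*K$ in positive degrees is $\lim^1 M_n$. By Theorem \ref{thm:criterion}, it is enough to show that this group vanishes.

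We construct inductively a tower of finite free $A_n$-modules $F_n$, with compatible surjections $F_n \to M_n$, such that the image of $F_{n+1}$ generates $F_n$. Given $F_n$, choose generators $m_1,\dots,m_k$ of $M_{n+1}$ and lift their images in $M_n$ to $e_1,\dots,e_k \in F_n$. These elements, together with finitely many elements $e_{k+1},\dots,e_l$ of $\ker(F_n \to M_n)$, generate $F_n$. Let $F_{n+1} := A_{n+1}^l$. Send its basis to $m_1,\dots,m_k,0,\dots,0$ in $M_{n+1}$, and to $e_1,\dots,e_l$ in $F_n$.

The map $F_{n+1} \to F_n$ is the composite of the map $A_{n+1}^l \to A_n^l$, which has dense image, and a continuous surjection. So $\{F_n\}$ is a tower of complete metrizable abelian groups whose transition maps are continuous with dense image. For such a tower, $\lim^1 F_n = 0$ by the Mittag-Leffler theorem \cite[II, \S 3.5, Th\'eor\`eme 1]{Bou}. Since $\lim^1$ is right exact, $\lim^1 M_n = 0$.
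\end{proof}

\section{Soft affine covers}\label{sec:soft}

This section proves Theorem \ref{thm:soft}. A \emph{prestack} is a functor from rings to spaces ($\infty$-groupoids). Borrowing a term from topology, we call a map of prestacks $U \to T$ \emph{soft} if
\[ U(A') \to U(A) \times_{T(A)} T(A') \]
is surjective on $\pi_0$ for every surjection $A' \to A$. Soft maps are stable under composition and base change, and the projection of a vector bundle is soft. In this language, the statement to be proved is the following.

\begin{theorem}\label{thm:softbody}
Every qcqs algebraic space $X$ receives a smooth soft map from an affine scheme.
\end{theorem}

By noetherian approximation \cite[Theorem 1.2.2]{CLO}, $X$ is affine over an algebraic space of finite presentation over $\Z$. By base change, we may assume that $X$ itself is of finite presentation over $\Z$. For the rest of this section, \emph{affine scheme} means affine scheme of finite type over $\Z$. A soft map from an affine scheme to $X$ is formally smooth, hence smooth. We also fix $E := \bigsqcup E_i \to X$ as in (C). Every field-valued point of $X$ lifts to $E$.

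\subsection{Killing cohomology}

A \emph{Nisnevich square} is the square formed by $A$, $B$, $A[1/g]$ and $B[1/g]$, where $g \in A$ and $A \to B$ is \'etale with $A/g \simeq B/g$.

\begin{definition}
A prestack, or a functor on the algebras over a fixed ring, is \emph{excisive} if it commutes with filtered colimits, sends the zero ring to a point, and sends Milnor squares and Nisnevich squares to pullback squares.
\end{definition}

Affine schemes and $X$ are excisive, by \'etale descent and Corollary \ref{cor:milnor}. Fibre products of excisive prestacks are excisive. Taking $A = 0$ shows that all points lift along a soft map of excisive prestacks.

Let $T$ be a prestack over $X$ that commutes with filtered colimits, and let $K \in D_\perf(X)$. We write $\Gamma(T,K)$ for the limit of the complexes $K_C$ over all maps $\Spec(C) \to T$ from affine schemes, and $H^j(T,K)$ for its cohomology. Let $\V(K)$ be the prestack over $X$ whose fibre over a point of $X(C)$ is $\Omega^\infty K_C$. It is excisive, because Milnor and Nisnevich squares are cartesian in the derived category. A class $c \in H^1(T,K)$ gives a map $T \to \V(K[1])$ over $X$. We let $T_c$ be the pullback of the zero section:
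\[ T_c := T \times_{\V(K[1])} X. \]
The class $c$ vanishes on $T_c$, and $T_c$ is excisive if $T$ is.

\begin{lemma}\label{lem:torsor}
Assume that $K$ is connective.
\begin{enumerate}
\item The map $T_c \to T$ is soft.
\item Let $S \to T$ be a map from an affine scheme. Then $S \times_T T_c$ is the geometric realization of a simplicial affine scheme, and it receives a soft map from an affine scheme.
\end{enumerate}
\end{lemma}

\begin{proof}
The lifts of a $C$-point of $\V(K[1])$ to the zero section form the space of nullhomotopies of a map $C \to K_C[1]$. This space is nonempty, as $H^1(K_C) = 0$, and its $\pi_0$ is a torsor under $H^0(K_C)$. The functor $C \mapsto H^0(K_C)$ preserves surjections. So the zero section is soft, and (1) follows.

In (2), the class $c$ vanishes on $S$, so $S \times_T T_c \simeq \V(K_S)$. Represent $K_S$ by a complex $P^\bullet$ of finite projective modules in degrees $\leq 0$. The Dold--Kan correspondence presents $\V(K_S)$ as the realization of a simplicial vector bundle over $S$. The fibre $Q$ of $P^0 \to K_S$ is connective, and $\V(P^0) \to \V(K_S)$ is a base change of the zero section of $\V(Q[1])$. This map is therefore soft, and its source is affine.
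\end{proof}

The following count lets us kill all classes in a single sequence of steps.

\begin{lemma}\label{lem:countable}
Suppose that $T$ is obtained from $X$ by finitely many steps $T \mapsto T_c$ as in Lemma \ref{lem:torsor}. Then $H^j(T,K)$ is countable for all $j$ and all $K \in D_\perf(X)$.
\end{lemma}

\begin{proof}
Let $\calS$ be the smallest class of prestacks that contains the affine schemes and is closed under geometric realizations. Colimits of prestacks commute with base change. So Lemma \ref{lem:torsor}(2) and induction on the definition of $\calS$ show that $\calS$ is stable under the steps $T' \mapsto T'_c$. Hence $T \times_X W \in \calS$ for every affine scheme $W$ over $X$.

For fixed $K$, the complexes $\Gamma(T',K)$ are bounded below uniformly in $T'$, since $K$ has finite Tor-amplitude. Having countable cohomology is thus preserved by totalizations of such complexes. It holds when $T'$ is an affine scheme over $X$, and so it holds for all $T' \in \calS$ over $X$. Finally, $\Gamma(T,K)$ is the totalization of $\Gamma(T \times_X W_\bullet, K)$ for an \'etale hypercover $W_\bullet \to X$ by affine schemes.
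\end{proof}

\begin{proposition}\label{prop:T}
There is an excisive prestack $T$ with a soft map $T \to X$ such that:
\begin{enumerate}
\item $T \to X$ factors as $T \to W_0 \to X$ for some affine scheme $W_0$.
\item There is a soft map $S \to T \times_X E$ from an affine scheme $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The category $D_\perf(X)$ is generated by one object under shifts, cones and retracts, and its Hom groups are countable. So it has countably many isomorphism classes. By Lemma \ref{lem:countable} and a diagonal enumeration, there is a tower
\[ \cdots \to T_2 \to T_1 \to T_0 = X \]
of steps as in Lemma \ref{lem:torsor} such that, for each $n$ and each connective perfect $K$, every class in $H^1(T_n,K)$ dies on some later $T_m$. Applying this to $K[j-1]$, we get
\begin{equation}\label{eq:killed}
\colim_n H^j(T_n,K) = 0 \qquad \text{for } j > 0 \text{ and } K \text{ connective and perfect.}
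\end{equation}
Each $T_n$ is excisive and soft over $X$. Set $S_0 := E$, and use Lemma \ref{lem:torsor}(2) to choose soft maps $S_{n+1} \to S_n \times_{T_n} T_{n+1}$ from affine schemes. By induction, $S_n \to T_n \times_X E$ is soft. It remains to prove (1) for some $T_n$.

Let $\calA_n \in \CAlg(D(X))$ be the limit of the pushforwards of the rings $C$ over all maps $\Spec(C) \to T_n$ from affine schemes. Then $\Gamma(X,\calA_n \otimes K) \simeq \Gamma(T_n,K)$ for perfect $K$. Put $\calA := \colim \calA_n$. By \eqref{eq:killed}, $\calA$ satisfies the connectivity hypothesis of Theorem \ref{thm:algebra}. The complex $R := \Gamma(X,\calA) = \colim \Gamma(T_n,\calO)$ has no negative cohomology, so it is discrete. We obtain a point $x \in X(R)$.

This point descends to $W_0 = \Spec(R_0)$ for a finitely generated subring $R_0 \subset R$. The inclusion $R_0 \subset R$ lifts to $H^0(T_n,\calO)$ for some $n$. For $m \geq n$ we now have two maps $T_m \to X$: the structure map and the composite $T_m \to W_0 \to X$.

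Let $C_\infty := \colim \calO(S_m)$, and let $s \in X(C_\infty)$ be the evident point. The maps $S_m \to T_m$ give an algebra map $\calA \to s_*C_\infty$. By Theorem \ref{thm:algebra}(3), our two maps agree on $\Spec(C_\infty)$, and hence on $S_m$ for large $m$. Every point of $T_m$ lifts to $S_m$ \'etale locally, and $X$ is an \'etale sheaf of sets. So the two maps agree on $T_m$.
\end{proof}

\subsection{Glueing soft covers}

Fix $T \to W_0$ as in Proposition \ref{prop:T}. For an affine scheme $W$ \'etale over $W_0$, set $T_W := T \times_{W_0} W$. We call $W$ \emph{good} if there is a soft map $U \to T_W$ from an affine scheme. Any such $U$ is smooth over $X$, since $T_W \to T$ is formally \'etale and $T \to X$ is soft. If $W$ is good, then so is every affine scheme \'etale over $W$.

\begin{proposition}\label{prop:glue}
Let $W' \to W$ be a map of affine schemes \'etale over $W_0$ that is an isomorphism over the zero locus of some $g \in \calO(W)$. If $W[1/g]$ and $W'$ are good, then so is $W$.
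\end{proposition}

The proof uses two lemmas. Call a ring $B$ \emph{$g$-henselian} if $(B,gB)$ is a henselian pair. The first lemma extends an algebra across $g = 0$ so that it behaves there like a polynomial ring.

\begin{lemma}\label{lem:extend}
Let $C$ be a noetherian ring and $g \in C$. Let $D$ be a finitely generated $C[1/g]$-algebra with an augmentation $D \to C[1/g]$, with kernel $J$. Assume that $D$ is smooth over $C[1/g]$ along $V(J)$, and that $J/J^2$ is free of rank $N$. Then there is a finitely generated $C$-algebra $\widetilde{D}$ such that $\widetilde{D}[1/g] \simeq D$ and $\Hom_C(\widetilde{D},B) \simeq B^N$, naturally in the $g$-henselian $C$-algebra $B$.
\end{lemma}

\begin{proof}
Choose algebra generators $y_1,\dots,y_N,z_1,\dots,z_s$ of $D$ such that the $y_i \in J$ give a basis of $J/J^2$ and the $z_j$ lie in $J^2$. Write $z_j = q_j(y,z)$ with $q_j \in (y,z)^2 \subset C[1/g][y,z]$. Then $D$ is a quotient of
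\[ D_0 := C[1/g][y,z]/(z - q) \]
by an ideal $\fk$. Both $D_0$ and $D$ are \'etale over $C[1/g][y]$ along $y = z = 0$. So $\fk$ vanishes near this locus, and it is killed by $1 + e$ for some polynomial $e \in (y,z)$.

Substitute $y = g^M y'$ and $z = g^M z'$. For large $M$, the polynomials $g^{-M}q_j$ and $e$ are the images of polynomials $q'_j$ and $e'$ in $gC[y',z']$. Put $P := C[y',z']/(z' - q')$, so that $P[1/g] = D_0$. The loci $g \neq 0$ and $1 + e' \neq 0$ cover $\Spec(P)$, and $\fk$ vanishes on their intersection. Hence there is a quotient $\widetilde{D}$ of $P$ with $\widetilde{D}[1/g] = D$ and $\widetilde{D}[1/(1+e')] = P[1/(1+e')]$.

If $B$ is $g$-henselian, then $g$ lies in its Jacobson radical, so $\Hom_C(\widetilde{D},B) = \Hom_C(P,B)$. The map $C[y'] \to P$ is an isomorphism modulo $g$, and it is \'etale after inverting a Jacobian determinant that is congruent to $1$ modulo $g$. So the henselian property gives $\Hom_C(P,B) \simeq B^N$.
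\end{proof}

The second lemma shows that softness can be tested away from $g = 0$ and near $g = 0$ separately.

\begin{lemma}\label{lem:localglobal}
Let $A$ be a ring, $g \in A$, and $F$ an excisive functor on $A$-algebras. Assume that $F(C') \to F(C)$ is surjective on $\pi_0$ for every surjection $C' \to C$ such that $g$ is invertible in $C'$ or $C'$ is $g$-henselian. Then $F(A) \to F(A/\fk)$ is surjective on $\pi_0$ for every ideal $\fk \subset A$.
\end{lemma}

\begin{proof}
Fix $u \in F(A/\fk)$. Let $F_u(C)$ be the fibre of $F(C) \to F(C/\fk C)$ over the image of $u$. We must show that $F_u(A)$ is nonempty. The functor $F_u$ commutes with filtered colimits and sends Nisnevich squares to pullbacks. It does the same for any Milnor square that remains a Milnor square modulo $\fk$.

We first check that $F_u(C') \to F_u(C)$ is surjective on $\pi_0$ for every surjection $C' \to C$ of $A[1/g]$-algebras. The ring $C'$ surjects onto $C'' := C \times_{C/\fk C} C'/\fk C'$, so $F(C') \to F(C'')$ is surjective on $\pi_0$. By excision, the fibre of $F(C'') \to F(C'/\fk C')$ over $u$ is $F_u(C)$. Passing to fibres over $u$ gives the assertion.

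By hypothesis, $F_u$ has a point over the henselization of $A$ along $g$. So there are an \'etale $A$-algebra $B$ with $A/g \simeq B/g$ and a point $v \in F_u(B)$. Choose a tuple $b \in B^N$ of algebra generators of $B$ over $A$, and consider the surjection
\[ A[1/g][s_1,\dots,s_N] \to B[1/g], \qquad s \mapsto b. \]
By the previous paragraph, the image of $v$ in $F_u(B[1/g])$ lifts to some $\Phi \in F_u(A[1/g][s])$.

Let $\sigma$ be a new tuple of variables, and let $\Phi(b+\sigma) \in F_u(B[1/g][\sigma])$ be the image of $\Phi$ under $s \mapsto b + \sigma$. It agrees with $v$ at $\sigma = 0$. The Milnor square
\[ B^+ := B \times_{B[1/g]} B[1/g][\sigma] = B \oplus (\sigma) B[1/g][\sigma] \]
remains a Milnor square modulo $\fk$, so $\Phi(b+\sigma)$ comes from $F_u(B^+)$. Now $B^+$ is the colimit of the polynomial rings $B[\sigma^{(M)}]$ along the maps $\sigma^{(M)} \mapsto g\sigma^{(M+1)}$, where $\sigma^{(M)}$ maps to $\sigma/g^M$. Thus, for some $M$, there is a point $\Psi \in F_u(B[\sigma^{(M)}])$ that becomes $\Phi(b + g^M\sigma^{(M)})$ after inverting $g$.

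Since $A/g^M \simeq B/g^M$, we can choose $a \in A^N$ and $c \in B^N$ with $a = b + g^M c$. The specializations $\Phi(a) \in F_u(A[1/g])$ and $\Psi(c) \in F_u(B)$ have the same image in $\pi_0 F_u(B[1/g])$. They glue to a point of $F_u(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Choose soft maps $U_1 \to T_{W[1/g]}$ and $U_2 \to T_{W'}$ from affine schemes. We may replace each $U_k$ by a vector bundle over it, and so arrange that $\Omega_{U_k/X}$ is free. Both
\[ U_1' := U_1 \times_W W' \qquad \text{and} \qquad U_2^\circ := U_2[1/g] \]
are soft over $T^\circ := T_{W'[1/g]}$.

By softness of $U_1'$, there is a map $i : U_2^\circ \to U_1'$ over $T^\circ$. After multiplying $U_1$ by an affine space and using generators of $\calO(U_2^\circ)$ as the new coordinates of $i$, we may assume that $i$ is a closed immersion. Its source and target are smooth over $X$ with free modules of differentials, so its conormal module is stably free. After multiplying $U_1$ by a further affine space, the conormal module is free.

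Now apply softness of $U_2^\circ$ to the surjection $\calO(U_1') \to \calO(U_2^\circ)$. This gives a map $r : U_1' \to U_2^\circ$ over $T^\circ$ with $r \circ i = \mathrm{id}$. It is a map of smooth $X$-schemes, and it is surjective on relative tangent spaces along $i$. Hence it is smooth along $i$. Lemma \ref{lem:extend} extends $r$ to a map of affine schemes $\widetilde{U} \to U_2$ with $\widetilde{U}[1/g] = U_1'$. This extension has the lifting property for all surjections of $g$-henselian rings.

By glueing of modules along the Nisnevich square $W' \to W$ \cite[Tag 05ES]{Stacks}, there is an affine $W$-scheme $U$ with
\[ U[1/g] = U_1 \qquad \text{and} \qquad U \times_W W' = \widetilde{U}. \]
It is of finite type by \'etale descent. The maps $U_1 \to T_W$ and $\widetilde{U} \to U_2 \to T_W$ are homotopic on $U_1'$, because $r$ is a map over $T^\circ$. Since $T_W$ is excisive, they glue to a map $U \to T_W$ over $W$.

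To see that this map is soft, fix a point of $T_W(A)$, and let $F$ be the functor $U \times_{T_W} \Spec(A)$ on $A$-algebras. It is excisive, and it suffices to verify the hypotheses of Lemma \ref{lem:localglobal}. On $A[1/g]$-algebras, $F$ is a base change of the soft map $U_1 \to T_{W[1/g]}$. If $C'$ is a $g$-henselian $A$-algebra, then $\Spec(C') \to W$ lifts to $W'$. So on $C'$-algebras, $F$ is a base change of the composite $\widetilde{U} \to U_2 \to T_{W'}$. Both of these maps have the lifting property for surjections of $g$-henselian rings.
\end{proof}

\subsection{Proof of Theorem \ref{thm:softbody}}

It suffices to show that $W_0 = \Spec(R_0)$ is good, since $T \to X$ is soft.

First, an affine scheme $W$ \'etale over $W_0$ is good whenever $W \to X$ lifts to $E$. Indeed, set $W_E := W_0 \times_X E$, which is a separated scheme. The lift gives a map $W \to W_E$, and $T_W = (T \times_X E) \times_{W_E} W$. With $S$ as in Proposition \ref{prop:T}, the scheme $S \times_{W_E} W$ is affine and soft over $T_W$.

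Let $\fa$ be the set of $g \in R_0$ such that $W_0[1/g]$ is good. It contains $0$ and is stable under multiplication by $R_0$. If $g, h \in \fa$, apply Proposition \ref{prop:glue} to $W = W_0[1/(g+h)]$ and $W' = W[1/h]$; this gives $g + h \in \fa$. So $\fa$ is an ideal, and it is clearly radical.

Suppose that $\fa \neq R_0$, and choose a prime $\fp$ minimal over $\fa$. Then $\fa (R_0)_\fp = \fp (R_0)_\fp$. The point $\fp$ lifts to $W_E$ without residue field extension, and $W_E$ is standard \'etale over $W_0$ near this lift \cite[Tag 00UE]{Stacks}. After inverting some $h \notin \fp$ and translating the variable, we obtain an \'etale $R_0[1/h]$-algebra
\[ R' = R_0[1/h][y, 1/Q(y)]/(P(y)), \qquad P(0) \in \fp R_0[1/h], \quad Q(0) \notin \fp R_0[1/h], \]
such that $\Spec(R') \to X$ lifts to $E$. Replacing $h$ by a multiple outside $\fp$, we may assume that $Q(0)$ is a unit and that $P(0) \in gR_0[1/h]$ for some $g \in \fa$.

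Set $W := W_0[1/h]$. The assignment $y \mapsto 0$ is a section of $\Spec(R') \to W$ over $V(g)$. Its image is open and closed in $\Spec(R'/g)$. Inverting a lift of the corresponding idempotent gives an affine open $W' \subset \Spec(R')$ such that $W' \to W$ is an isomorphism over $V(g)$. Now $W'$ is good because it maps to $E$, and $W[1/g]$ is good because $g \in \fa$. By Proposition \ref{prop:glue}, $W$ is good. Thus $h \in \fa \subset \fp$, a contradiction. \qed

\section{Applications and examples}\label{sec:examples}

We begin with two consequences of Theorem \ref{thm:soft}.

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Fix $\{x_J\} \in \lim X(A/J)$ and a member $I$ of the family. Choose $U \to X$ as in Theorem \ref{thm:soft}. After passing to a vector bundle over $U$, we may assume that $\Omega_{U/X}$ is free, of rank $d$ say. Lift $x_I$ to $u \in U(A/I)$.

The module $u^*\Omega_{U/X}$ is generated by differentials of functions on $U$. So there are $\phi_1,\dots,\phi_d \in \calO(U) \otimes A$ whose differentials form a basis of it. The resulting map
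\[ U \times \Spec(A) \to X \times \A^d_A \]
is \'etale on an open neighbourhood of the $A/I$-point defined by $u$. Lift $\phi(u) \in (A/I)^d$ to $b \in A^d$. For $J \subset I$, the ideal $I/J$ consists of nilpotent elements. Hence the $A/J$-point $(x_J,b)$ of $X \times \A^d_A$ has a unique lift that reduces to $u$. By uniqueness, the resulting points $u_J \in U(A/J)$ are compatible. As $U$ is affine, they come from $U(A)$. This proves surjectivity.

For injectivity we follow \cite[\S 4]{Bha}. Suppose that $x, x' \in X(A)$ agree modulo every $J$. Their equalizer is a qcqs algebraic space over $\Spec(A)$ with compatible sections over all $A/J$. By the surjectivity just proved, it has a section over $A$. So $x = x'$.
\end{proof}

For a ring $A$, put $A[\Delta^n] := A[t_0,\dots,t_n]/(\sum t_i - 1)$. Let $\Sing X(A)$ be the simplicial set $n \mapsto X(A[\Delta^n])$.

\begin{corollary}\label{cor:A1}
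Let $U \to X$ be as in Theorem \ref{thm:soft}. Then $\Sing\, U(A) \to \Sing X(A)$ is a trivial Kan fibration for every ring $A$. In particular, every smooth qcqs algebraic space over a ring is $\A^1$-weakly equivalent to a smooth affine scheme.
\end{corollary}

\begin{proof}
For a subcomplex $\Sigma \subset \Delta^n$, let $A[\Sigma]$ be the quotient of its Stanley--Reisner algebra by $\sum t_i - 1$. This element is a nonzerodivisor on each of these graded algebras. So unions of subcomplexes give Milnor squares. By Corollary \ref{cor:milnor} and induction on the number of faces, $X(A[\Sigma]) = \Hom(\Sigma, \Sing X(A))$, and similarly for $U$. The lifting property for $\partial\Delta^n \subset \Delta^n$ is now the lifting property for the surjection $A[\Delta^n] \to A[\partial\Delta^n]$.
\end{proof}

Theorem \ref{thm:tower} fails for $B\G_m$, because the line bundles in a compatible system may need more and more generators \cite[Example 8.3]{Bha}. For quotient stacks this is the only obstruction.

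\begin{corollary}\label{cor:stacks}
Let $\{A_n\}$ be a tower of surjections with limit $A$, and let $X$ be a quasi-separated algebraic stack. Then $X(A) \to \lim X(A_n)$ is fully faithful. Suppose that $X = [Y/\GL_r]$ for a qcqs algebraic space $Y$. Then a system $\{x_n\}$ lies in the essential image if and only if its underlying projective modules $P_n$ are generated by $N$ elements, for some $N$ independent of $n$.
\end{corollary}

\begin{proof}
Full faithfulness is Theorem \ref{thm:tower} applied to the spaces of isomorphisms, which are qcqs. The bound on generators is clearly necessary.

Conversely, choose surjections $\pi_n : A_n^N \to P_n$. We make them compatible by the argument of Whitehead's lemma. If $\pi$ and $\pi'$ are two surjections from a free module of rank $N$ onto the same module, then consecutive terms of
\[ (\pi,0), \quad (\pi,\pi'), \quad (0,\pi'), \quad (\pi',\pi'), \quad (\pi',0) \]
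differ by block unipotent matrices. So $(\pi,0)$ and $(\pi',0)$ differ by a product of elementary matrices, and such products lift along surjections of rings. By induction, there are products of elementary matrices $e_n$ such that the surjections $(\pi_n,0) \circ e_n : A_n^{2N} \to P_n$ are compatible.

These surjections lift $\{x_n\}$ to $X \times_{B\GL_r} \mathrm{Gr}$, where $\mathrm{Gr}$ is the Grassmannian of rank $r$ quotients of $\calO^{2N}$. This fibre product is a qcqs algebraic space, so Theorem \ref{thm:tower} applies.
\end{proof}

We finish with three counterexamples. The first shows that Theorem \ref{thm:tower} needs a countable index set, and that Theorem \ref{thm:nil} needs its nilpotence hypothesis.

\begin{example}\label{ex:uncountable}
Let $A = \C[x,y]$. For a finite set $\Sigma$ of lines in $\C^2$ that miss the origin, let $A_\Sigma$ be the coordinate ring of their reduced union. These rings form a cofiltered system of quotients of $A$.

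We claim that $A \simeq \lim A_\Sigma$. An element of the limit is determined by a function $\phi$ on $\C^2 \setminus \{0\}$ that is polynomial on every line missing the origin. We argue as in the classical theorem on separately polynomial functions. Since $\C$ is uncountable, there are an integer $d$ and an infinite set $\Theta \subset \C^\times$ such that $\phi(-,b)$ has degree at most $d$ for all $b \in \Theta$. Choose distinct $a_0,\dots,a_d \in \C^\times$, with Lagrange interpolation polynomials $L_j$, and set
\[ P(x,y) := \sum_j L_j(x)\,\phi(a_j,y) \in A. \]
Then $P = \phi$ on the lines $y = b$ with $b \in \Theta$. A non-horizontal line missing the origin meets these lines in infinitely many points, so $P = \phi$ on it. Such lines cover $\C^2 \setminus \{0\}$, and the claim follows.

The points $[x:y] \in \P^1(A_\Sigma)$ are compatible. They do not come from $\P^1(A)$, because the projection $\A^2 \setminus \{0\} \to \P^1$ does not extend over the origin.
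\end{example}

Some condition on the transition maps is needed even for towers.

\begin{example}
Let $A_n := \C[x,y][(x+my)^{-1} : m \geq n]$, with the inclusions $A_{n+1} \subset A_n$. The limit is $\C[x,y]$, by unique factorization. The points $[x:y] \in \P^1(A_n)$ again fail to algebraize.
\end{example}

Finally, quasi-separatedness cannot be dropped even for noetherian adic rings. The construction is adapted from \cite[Example 4.12]{Bha}.

\begin{example}
Let $X = \A^1_\C/\Z$, with $\Z$ acting by translation. A point of $X$ over a $\C$-algebra is a $\Z$-torsor together with a trivialization of the induced $\G_a$-torsor. Let $A$ be the completion of $\C[x,y]$ along the ideal $I$ of a nodal cubic. There is a nontrivial $\Z$-torsor over $A/I$, and it extends uniquely to each $A/I^n$. The induced $\G_a$-torsors admit compatible trivializations, since the bases are affine and the transition maps are surjective. This gives a point of $\lim X(A/I^n)$. It does not come from $X(A)$, because $A$ is regular and so every $\Z$-torsor over $A$ is trivial.
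\end{example}

\begin{thebibliography}{DAGXII}

\bibitem[AA]{AA} A. Aizenbud and N. Avni, \emph{Pointwise surjective presentations of stacks}, arXiv:1912.11437.

\bibitem[Alp]{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[AHW]{AHW} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory, I: vector bundles}, Duke Math. J. \textbf{166} (2017).

\bibitem[Bha]{Bha} B. Bhatt, \emph{Algebraization and Tannaka duality}, arXiv:1404.7483. Numbering follows the arXiv version.

\bibitem[BHL]{BHL} B. Bhatt and D. Halpern-Leistner, \emph{Tannaka duality revisited}, arXiv:1507.01925.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Topologie g\'en\'erale}, Chapitres 1 \`a 4, Hermann, 1971.

\bibitem[CLO]{CLO} B. Conrad, M. Lieblich and M. Olsson, \emph{Nagata compactification for algebraic spaces}, J. Inst. Math. Jussieu \textbf{11} (2012).

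\bibitem[dJ]{dJ} A. J. de Jong, \emph{A Jouanolou device}, Stacks Project Blog, June 2023.

\bibitem[Gla]{Gla} S. Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[GK]{GK} A. G. Gorinov and E. S. Kosolapov, \emph{Affine models for Noetherian schemes}, arXiv:2605.25249.

\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, arXiv:1405.7680.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem[DAGXII]{DAGXII} J. Lurie, \emph{Derived algebraic geometry XII: Proper morphisms, completions, and the Grothendieck existence theorem}, 2011.

\bibitem[Nik]{Nik} T. Nikolaus, \emph{Stable $\infty$-operads and the multiplicative Yoneda lemma}, arXiv:1608.02901.

\bibitem[Qui]{Qui} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

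\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ste]{Ste} G. Stefanich, \emph{Tannaka duality and $1$-affineness}, arXiv:2311.04515.

\bibitem[TT]{TT} M. Temkin and I. Tyomkin, \emph{Ferrand pushouts for algebraic spaces}, Eur. J. Math. \textbf{2} (2016).

\bibitem[Wei]{Wei} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. \textbf{83} (1989), 461--488.

\end{thebibliography}

\end{document}
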